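\documentclass{amsart}
\usepackage{amsfonts}

\theoremstyle{definition}
\newtheorem{Thm}{Theorem}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title[]{Face-Neighbourly Polyhedra and Interlocking Triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A polyhedron is face-neighbourly if every two of its faces share at least one edge. The known embedded examples have four, seven, or eight faces. It is shown that there is no upper bound: for every even $n \ge 12$ there is a face-neighbourly polyhedron in three-space whose $n$ faces are simple planar polygons. It has trivalent vertices and genus $(n-2)(n-4)/8$, and all but at most $n$ pairs of its faces meet in exactly one edge. The polyhedron is the boundary of a union of $n/2$ thin tetrahedra, and the construction can be checked by hand.
\end{abstract}

\maketitle

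\section{Introduction}

Imagine cutting polygons out of cardboard and taping them together along their sides until they close up into a surface. The polygons need not be convex, and the surface may have tunnels through it, but no piece may be bent, have a hole in it, or pass through another piece. Suppose also that each piece must be taped to every other. Four triangles will do. How many more pieces can be used?

To be precise, by a {\em polyhedron} we mean a closed connected surface embedded in $\R^3$ and divided into finitely many {\em faces}, each of which is a planar polygon homeomorphic to a closed disc. It is {\em face-neighbourly} if every two faces share at least one edge. Szilassi found such a polyhedron with seven faces in 1977 \cite{Gardner, Szilassi}, and the question of how many faces are possible has been asked ever since.

The question has two readings. If every two faces must meet in {\em exactly} one edge, then Euler's formula forces a polyhedron with $n$ faces to have genus $(n-3)(n-4)/12$. The next candidate after seven is then $n=12$, and a recent preprint excludes it by a computer-assisted argument \cite{Twelve}. However, two non-convex faces can meet along several collinear edges, as in some of the toroids of Gr\"unbaum and Szilassi \cite{GS}. The definition above allows this, and under it Mizhaev found examples with eight faces and genus three \cite{Mizhaev:integer}. He has also classified the trivalent face-neighbourly polyhedra with eight or nine faces and genus at most three: there are two combinatorial types, both with eight faces \cite{Mizhaev:classification}. To our knowledge, no example with more than eight faces has been given, and it has not been known whether the number of faces is bounded.

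The difficulty lies in closing the surface. If sides may be left free, then any pattern of adjacencies can be realized, as Arseneva {\em et al.} \cite{Arseneva} show by placing comb-shaped polygons around a common spine. But a face added to cover the free sides must itself touch all of the others. The following theorem shows that the surface can nevertheless be closed.

\begin{Thm} \label{thm:main}
For every even $n \ge 12$ there is a face-neighbourly polyhedron with exactly $n$ faces and the following properties.
\begin{enumerate}
\item No two faces are coplanar, and exactly three meet at each vertex.
\item It has genus $\frac18(n-2)(n-4)$, with $\frac12 n(n-2)$ vertices and $\frac34 n(n-2)$ edges.
\item All but at most $n$ of the $\binom n2$ pairs of faces meet in exactly one edge.
\item It is the boundary of a union of $n/2$ tetrahedra.
\end{enumerate}
\end{Thm}

The smallest of these has twelve faces, sixty vertices, and genus ten. Some pairs of its faces do share several edges, so there is no conflict with \cite{Twelve}, and Theorem~\ref{thm:main} does not decide the ``exactly one edge'' reading of the question.

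In Section~\ref{sec:thicken} we thicken $m$ suitably interlocking triangles into a face-neighbourly polyhedron with $2m$ faces. Each triangle contributes a front and a back. Its narrow rims are made to continue the faces of other triangles, so that closing the surface costs no extra faces. Section~\ref{sec:cube} gives six interlocking triangles, and Section~\ref{sec:cubic} adds any number of further ones.

\section{A Thickening of Interlocking Triangles} \label{sec:thicken}

Let $h_1,\dots,h_m$ and $g_1,\dots,g_m$ be affine functions on $\R^3$ such that the sets $H_i=\{h_i=0\}$ are planes, no two of them parallel or equal. For each $i$ choose a set $S_i$ of two indices different from $i$, and put
\[ \Delta_i=\{\,h_i=0,\ g_i\ge 0,\ h_j\ge 0 \text{ for } j\in S_i\,\}. \]
We call $g_i$ and the two functions $h_j$, $j \in S_i$, the {\em bounds} of $\Delta_i$. When a pair $\Delta_i,\Delta_j$ is under discussion, a bound of either one is {\em relevant} if it is neither $h_i$ nor $h_j$. The $\Delta_i$'s {\em interlock} if the following conditions hold.
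\begin{enumerate}
\item[(I1)] Each $\Delta_i$ is a non-degenerate triangle.
\item[(I2)] For $i\ne j$, the set $\Delta_i\cap\Delta_j$ is a segment with distinct ends $p_{ij}$ and $p_{ji}$. At $p_{ij}$, exactly one relevant bound of $\Delta_i$ vanishes, and no relevant bound of $\Delta_j$ does. If $j\notin S_i$, the vanishing bound is $g_i$.
\item[(I3)] No three of the triangles have a common point.
\end{enumerate}
The side $g_i=0$ is the {\em base} of $\Delta_i$, the other two sides are its {\em legs}, and their common vertex is its {\em apex}. By (I2), every relevant bound is positive at one end of $\Delta_i\cap\Delta_j$ at least, and hence throughout the interior of this segment. This has three consequences.
\begin{enumerate}
\item[(a)] If $j\notin S_i$, then $\Delta_j$ meets the boundary of $\Delta_i$ only at $p_{ij}$, which is an interior point of the base.
\item[(b)] If $j\in S_i$, then $\Delta_i\cap\Delta_j$ is part of a leg of $\Delta_i$ and contains exactly one vertex of $\Delta_i$, namely $p_{ij}$.
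\item[(c)] If $i\in S_j\cap S_k$ and $j\ne k$, then the legs of $\Delta_j$ and $\Delta_k$ in $H_i$ are disjoint. Indeed, $h_i$ is a relevant bound of both, so it is positive at $p_{jk}$ and $p_{kj}$.
\end{enumerate}
Notice also that (I2) is stable. On the line $H_i\cap H_j$, the segment is cut out by two non-constant functions, and all other relevant bounds are strictly positive on it. This remains true after a small change in the coefficients.

Suppose that the $\Delta_i$'s interlock. For $\epsilon>0$ define
\[ f_i^{\pm}=\epsilon g_i\pm h_i, \qquad
T_i=\{\,f_i^+\ge 0,\ f_i^-\ge 0,\ f_j^+\ge 0 \text{ for } j\in S_i\,\}, \]
and let $Q=T_1\cup\dots\cup T_m$. We say that $T_i$ {\em uses} the four functions in its definition. Each statement below is asserted for all sufficiently small $\epsilon$. In particular, the $2m$ planes $\{f_i^\pm=0\}$ are distinct. We will often use the identity $f_i^++f_i^-=2\epsilon g_i$.

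First we describe $T_i$. Let $S_i=\{j,k\}$. The equations $f_i^+=f_i^-=0$ define the line containing the base of $\Delta_i$. This line meets $\{f_j^+=0\}$ and $\{f_k^+=0\}$ in points which tend to the two ends of the base as $\epsilon\to0$. The two points given by $f_j^+=f_k^+=f_i^{\pm}=0$ tend to the apex. At each of these four points the remaining function is positive, so the four functions are positive multiples of the barycentric coordinates with respect to the four points. Thus $T_i$ is a tetrahedron which tends to $\Delta_i$. It has a {\em base edge}, a {\em short edge} tending to the apex, two {\em broad} facets, and two {\em narrow} facets tending to the legs. Parts of the tetrahedra whose limits are disjoint are themselves disjoint. In particular, no three of the $T_i$'s meet.

Next we examine $Q$ near a point $q\in Q$. Consider the distinct functions which vanish at $q$ and are used by a tetrahedron containing $q$. We claim that their gradients are linearly independent. This is clear if $q$ lies in only one tetrahedron. Suppose that it fails at points $q_\epsilon\in T_i\cap T_j$ for a sequence $\epsilon\to0$. We may assume that the list of vanishing functions is fixed and that $q_\epsilon\to p\in\Delta_i\cap\Delta_j$. If both $f_i^+$ and $f_i^-$ are on the list, then $g_i(p)=0$, and we replace them by $h_i$ and $g_i$, which have the same span. We do likewise for $j$. If $f_k^+$ is on the list for some $k\ne i,j$, then $h_k$ is a relevant bound and $h_k(p)=0$. Now at most one relevant bound $b$ vanishes at $p$, and it is not constant on $H_i\cap H_j$. The functions on the list therefore tend, up to sign, to distinct members of $\{h_i,h_j,b\}$, whose gradients are independent. This is a contradiction.

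Hence there are affine coordinates $\xi,\eta,\zeta$ centered at $q$ in which each tetrahedron containing $q$ is locally an intersection of some of the half-spaces $A=\{\xi\ge0\}$, $B=\{\eta\ge0\}$, and $C=\{\zeta\ge0\}$. There are at most two such tetrahedra. So either $q$ is interior to $Q$ or, up to a permutation of the coordinates, $Q$ agrees near $q$ with one of
\begin{equation} \label{eq:models}
A;\qquad A\cap B,\quad A\cup B;\qquad
A\cap B\cap C,\quad A\cap(B\cup C),\quad A\cup(B\cap C).
\end{equation}
The boundary is a plane in the first case, and two half-planes meeting along an {\em edge} in the next two. In the last three it is a cone made of three sectors, one in each coordinate plane, meeting at a trivalent {\em vertex}. Thus $Q$ is a compact three-manifold and $\partial Q$ is an embedded closed surface.

Let $F_i^\pm$ be the closure of the set of points near which $Q$ agrees with $\{f_i^\pm\ge0\}$ and at which $f_i^\pm=0$. By (\ref{eq:models}), these sets cover $\partial Q$, and each is a compact planar surface with polygonal boundary. We must show that each is a disc.

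Fix one of the $2m$ functions $f$, and let $F$ be the corresponding set. Let $U$ be the union of the facets in $\{f=0\}$ of the tetrahedra which use $f$, and let $V$ be the union of the other tetrahedra. Then $F$ is the closure of $U-V$. Let $D$ be one of these facets, belonging to $T_i$, and let $T_j$ be a tetrahedron which meets $D$ and does not use $f$. We claim that $T_j\cap\partial D$ is a non-empty, connected, proper subset of $\partial D$. There are two cases.
\begin{enumerate}
\item Suppose that $j\notin S_i$. By (a), $T_j$ misses both narrow facets of $T_i$, and so it misses every edge of $T_i$ except possibly the base edge. Thus $D$ is broad. The point $p_{ij}$ lies on the base edge. It also lies in $T_j$, since there $f_j^\pm=\epsilon g_j>0$, $f_i^+=0$, and the relevant bounds of $\Delta_j$ are positive. Hence $T_j\cap\partial D$ is a non-empty convex subset of the base edge.

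\item Suppose that $j\in S_i$. Let $E$ be the vertex of $T_i$ tending to $p_{ij}$ if this point is an end of the base, and let $E$ be the short edge if it is the apex. On $E$ we have $f_j^+=0$, $f_j^-=2\epsilon g_j>0$, and $f_i^+\ge0$, while any other function used by $T_j$ is positive by (I2). Thus $E\subset T_j$. Every vertex, edge, or facet of $T_i$ disjoint from $E$ tends into the side of $\Delta_i$ opposite $p_{ij}$, and so misses $T_j$ by (b). Hence $D$ meets $E$, and each side of $D$ which meets $T_j$ does so in a convex set touching the connected set $D\cap E\subset\partial D$. Moreover, $D$ has a vertex outside $T_j$.
\end{enumerate}
This proves the claim. By the independence of the gradients, $T_j\cap D$ is a two-dimensional convex polygon and $T_j\cap\partial D$ is not a single point. So $T_j$ takes a ``bite'' out of $D$ along one boundary arc. Different bites are disjoint, since no three tetrahedra meet. Therefore the closure $D'$ of $D-V$ is a disc.

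If $f=f_i^-$, then only $T_i$ uses $f$, and $F$ is a single disc $D'$. If $f=f_i^+$, then $U$ consists of a broad facet $D$ of $T_i$ together with a narrow facet $N_j$ of $T_j$ for each $j$ with $i\in S_j$. The $N_j$'s are pairwise disjoint by (c). Each of them meets $D$, by the inclusion $E\subset T_j$ of case (ii) with $i$ and $j$ exchanged. The convex set $D\cap N_j$ lies in two tetrahedra, so it misses $V$ and equals $D'\cap N_j'$. Thus $F$ is obtained from the disc $D'$ by attaching disjoint discs $N_j'$, each along a non-empty convex set. It is a contractible compact surface, and hence a disc.

We now show that every two faces share an edge. By (a) and (b), all but finitely many points of the base of $\Delta_i$ lie in no other triangle. So $F_i^+$ and $F_i^-$ meet along part of the base edge of $T_i$. Next consider $F_i^\sigma$ and $F_j^\tau$, where $i\ne j$ and $\sigma,\tau$ are signs.

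First, suppose that $T_i$ uses $f_j^\tau$. By (b), the leg of $\Delta_i$ in $H_j$ has an interior point outside $\Delta_j$, and by (a) and (b) this point lies in no other triangle either. Near it $Q$ agrees with $T_i$, so part of the edge $f_i^\sigma=f_j^\tau=0$ of $T_i$ is common to the two faces. The same argument applies if $T_j$ uses $f_i^\sigma$.

Otherwise, take a point on the line $f_i^\sigma=f_j^\tau=0$ which tends to the midpoint of $\Delta_i\cap\Delta_j$. There $f_i^{-\sigma}=2\epsilon g_i$ and $f_j^{-\tau}=2\epsilon g_j$ are positive, as is any $f_k^+$ with $k\ne i,j$ which is used by $T_i$ or $T_j$. Near this point $Q$ agrees with $\{f_i^\sigma\ge0\}\cup\{f_j^\tau\ge0\}$, so again the two faces share an edge. In particular, $\partial Q$ is connected.

Finally, we count. The $T_i$'s are convex, every two of them meet by (i) and (ii), and no three meet. Thus $\chi(Q)=m-\binom m2$. Since $\chi(\partial Q)=2\chi(Q)$, the genus of $\partial Q$ is $\frac12(m-1)(m-2)$. As there are $2m$ faces and all vertices are trivalent, Euler's formula gives $2m(m-1)$ vertices and $3m(m-1)$ edges.

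The base of $\Delta_i$ contains in its interior the $m-3$ distinct points $p_{ij}$ with $j\notin S_i$. Near such a point, $T_j$ is either all of space or the half-space $\{f_i^+\ge0\}$, so the point is not on an edge of $\partial Q$. Therefore $F_i^+$ and $F_i^-$ share at least $m-2$ edges. After we assign one edge to each of the other $2m(m-1)$ pairs of faces, at most
\[ 3m(m-1)-m(m-2)-2m(m-1)=m \]
edges are left over. So at most $2m$ pairs share more than one edge, and we have proved the following.

\begin{Thm} \label{thm:thicken}
If $m$ triangles interlock, then for all small $\epsilon>0$ the surface $\partial Q$ is a face-neighbourly polyhedron with $n=2m$ faces, and it has properties (i)--(iv) of Theorem~\ref{thm:main}.
\end{Thm}

\section{Six Triangles on the Walls of a Cube} \label{sec:cube}

Begin with the six planes bounding the cube $[0,12]^3$, and tilt one plane in each parallel pair so that the two meet far away. We place one triangle in each plane. The triangles in a nearly parallel pair will be called {\em partners}. Partners will meet along their distant legs, and all other pairs will meet near the cube. Let $\delta>0$ be small, put
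\[ \lambda_X=7y-2z,\qquad \lambda_Y=z-5x,\qquad \lambda_Z=5x-y, \]
and define $X_0,X_1,Y_0,Y_1,Z_0,Z_1$ by Table~\ref{tab:six}. We use these names both for the triangles and for their indices.

\begin{table}[ht]
\caption{The six triangles.}
\label{tab:six}
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Triangle & $h$ & $g$ & $S$ \\
\hline
$X_0$ & $x$ & $4y-z+8$ & $X_1,\ Y_1$ \\
$X_1$ & $12-x-\delta\lambda_X$ & $3y-z-6$ & $X_0,\ Y_0$ \\
$Y_0$ & $y$ & $z-4x+60$ & $Y_1,\ Z_1$ \\
$Y_1$ & $12-y-\delta\lambda_Y$ & $z-3x+18$ & $Y_0,\ X_1$ \\
$Z_0$ & $z$ & $3x-y-1$ & $Z_1,\ X_0$ \\
$Z_1$ & $12-z-\delta\lambda_Z$ & $4x-y+4$ & $Z_0,\ Y_0$ \\
\hline
\end{tabular}
\end{center}
\end{table}

First consider the twelve pairs which are not partners, and set $\delta=0$. The planes of such a pair meet in a line through an edge of the cube. The two inequalities $g\ge0$ cut out the segment of this line listed in Table~\ref{tab:near}. The function $g$ of the first triangle vanishes at the lower end, and that of the second at the upper end. The last column lists the other relevant bounds which are not constant on the line. Each is strictly positive on the segment, and all the remaining relevant bounds equal $12$. Thus (I2) holds for these pairs when $\delta=0$, and by stability it holds for small $\delta>0$.

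\begin{table}[ht]
\caption{Intersections near the cube, for $\delta=0$.}
\label{tab:near}
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Pair & Line & Segment & Other bounds \\
\hline
$Z_0,\ Y_0$ & $(x,0,0)$ & $1/3\le x\le 15$ & $x$ \\
$Z_1,\ Y_0$ & $(x,0,12)$ & $-1\le x\le 18$ & none \\
$Z_0,\ Y_1$ & $(x,12,0)$ & $13/3\le x\le 6$ & $x,\ 12-x$ \\
$Z_1,\ Y_1$ & $(x,12,12)$ & $2\le x\le 10$ & $12-x$ \\
\hline
$X_0,\ Z_0$ & $(0,y,0)$ & $-2\le y\le -1$ & $12-y$ \\
$X_0,\ Z_1$ & $(0,y,12)$ & $1\le y\le 4$ & $y,\ 12-y$ \\
$X_1,\ Z_0$ & $(12,y,0)$ & $2\le y\le 35$ & $y$ \\
$X_1,\ Z_1$ & $(12,y,12)$ & $6\le y\le 52$ & $y$ \\
\hline
$Y_0,\ X_0$ & $(0,0,z)$ & $-60\le z\le 8$ & $12-z$ \\
$Y_1,\ X_0$ & $(0,12,z)$ & $-18\le z\le 56$ & none \\
$Y_0,\ X_1$ & $(12,0,z)$ & $-12\le z\le -6$ & $12-z$ \\
$Y_1,\ X_1$ & $(12,12,z)$ & $18\le z\le 30$ & none \\
\hline
\end{tabular}
\end{center}
\end{table}

Now let $\delta>0$ and put $R=12/\delta$. The planes of $X_0$ and $X_1$ meet in the line $x=0$, $\lambda_X=R$, and similarly for the other partners. On this line each partner has two relevant bounds, and substitution gives the intervals in Table~\ref{tab:far}. For small $\delta$, the two intervals of each pair overlap, their four ends are distinct, and neither contains the other. Since each partner belongs to the other's set $S$, the last clause of (I2) does not apply. Hence (I2) holds for these three pairs as well.

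\begin{table}[ht]
\caption{Intersections of partners.}
\label{tab:far}
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|}
\hline
Line & Triangle & Interval \\
\hline
$x=0,\ z=(7y-R)/2$ & $X_0$ & $-R-16\le y\le 36/(2+7\delta)$ \\
 & $X_1$ & $0\le y\le R-12$ \\
\hline
$y=0,\ z=5x+R$ & $Y_0$ & $-R-60\le x\le (12-R)/(5+5\delta)$ \\
 & $Y_1$ & $-(R+18)/2\le x\le 36/(1-10\delta)$ \\
\hline
$z=0,\ y=5x-R$ & $Z_0$ & $0\le x\le (R-1)/2$ \\
 & $Z_1$ & $R/5\le x\le R+4$ \\
\hline
\end{tabular}
\end{center}
\end{table}

To check (I1), let $W$ stand for $X$, $Y$, or $Z$, and regard the planes of $W_0$ and $W_1$ as graphs over the corresponding coordinate plane. On either one, the bound supplied by the partner equals $12-\delta\lambda_W$. When $\delta=0$, the other two bounds have independent linear parts, and $\lambda_W$ is a positive combination of them:
\begin{align*}
X_0:\quad \lambda_X&=2(4y-z)+(-y), & X_1:\quad \lambda_X&=2(3y-z)+y,\\
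Y_0:\quad \lambda_Y&=\tfrac54(z-4x)+\tfrac14(-z), & Y_1:\quad \lambda_Y&=(z-3x)+2(-x),\\
Z_0:\quad \lambda_Z&=(3x-y)+2x, & Z_1:\quad \lambda_Z&=\tfrac54(4x-y)+\tfrac14y.
\end{align*}
Both properties persist for small $\delta>0$. The linear parts of the three bounds then positively span the plane, so the bounds define a triangle, a point, or the empty set. Each of our six sets contains a segment, so it is a triangle.

It remains to check (I3). As $\delta\to0$, the intersections of partners go to infinity while the other twelve segments stay bounded. So two partners have no point in common with a third triangle. A point common to some $X_a$, $Y_b$, and $Z_c$, for arbitrarily small $\delta$, would give a vertex of the cube lying on a segment from each of the three blocks of Table~\ref{tab:near}. But a vertex with $y=12$ lies on no segment of the first block, and a vertex with $y=0$ lies on no segment of the second. This establishes the next theorem.

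\begin{Thm} \label{thm:six}
For all small $\delta>0$, the six triangles of Table~\ref{tab:six} interlock.
\end{Thm}

\section{Cubic Polynomials and Additional Triangles} \label{sec:cubic}

Fix a small $\delta$ as in Theorem~\ref{thm:six}. We obtain further triangles by turning $Z_1$ slightly about its base, while moving the base so that the copies interlock with each other.

Write $h$ and $g$ for the functions belonging to $Z_1$, and let $u=y-8$. Then $(h,g,u)$ is an affine coordinate system. Its origin $o=(1,8,12+3\delta)$ is an interior point of the base of $Z_1$, and lies on none of the other five planes. Identify each point of $\R^3$ with the monic cubic polynomial
\[ \varphi(\tau)=\tau^3+u\tau^2+g\tau-h. \]
For small $t\ge0$, define
\[ h_t=-\varphi(t),\qquad g_t=\varphi'(t)=g+2tu+3t^2,\qquad S_t=\{Z_0,Y_0\}, \]
and let $\Delta_t$ be the resulting set. Then $\Delta_0=Z_1$. For small $t$, $\Delta_t$ is a triangle close to $Z_1$, and its plane is not parallel to any of the other five planes. Given $m>6$, choose $m-6$ distinct small positive values of $t$, and add the corresponding triangles to the original six, leaving the sets $S$ of Table~\ref{tab:six} unchanged.

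First suppose that $0\le s<t$. The planes of $\Delta_s$ and $\Delta_t$ meet in the line of polynomials $\varphi(\tau)=(\tau-s)(\tau-t)(\tau-\rho)$, $\rho\in\R$. On this line
\[ g_s=(t-s)(\rho-s),\qquad g_t=(t-s)(t-\rho). \]
So these two bounds cut out the segment $s\le\rho\le t$, each vanishing at one end. The segment is close to $o$, where the other bounds $y$ and $z$ are positive. This proves (I2) for the pair.

It also gives (I3). A cubic with three distinct real roots and leading coefficient one has negative derivative at its middle root, so no three of the $\Delta_t$'s meet. Two of them meet only near $o$, away from the other five triangles. A single $\Delta_t$ misses the intersection of any two of those five, because $Z_1$ does.

Now compare $\Delta_t$, for $t>0$, with those five triangles. For $X_0$, $X_1$, and $Y_1$, condition (I2) follows by stability from the case $t=0$. For $Y_0$ and $Z_0$ there are two more points to check, since these triangles have a leg in the plane of $Z_1$ but not in that of $\Delta_t$.
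\begin{enumerate}
\item The last clause of (I2) now applies to the ends determined by $Y_0$ and by $Z_0$. For $t=0$, these are the ends listed as $x=18$ in Table~\ref{tab:near} and $x=(R-1)/2$ in Table~\ref{tab:far}. The bounds vanishing there are $g_{Y_0}$ and $g_{Z_0}$, as required.

\item The bound $h$ of $Y_0$ and $Z_0$ has become relevant. If we leave it out, then stability gives segments close to $Z_1\cap Y_0$ and $Z_1\cap Z_0$, and we need $h$ to be positive on them. On the plane of $\Delta_t$,
\[ h=t\,(g_t-tu-2t^2). \]
On the first segment $u=-8$ and $g_t\ge0$, so $h\ge t(8t-2t^2)>0$. On $Z_1\cap Z_0$ we have $g>0$, by Table~\ref{tab:far}. So on the second segment $g_t$ is bounded below by a positive constant and $u$ is bounded, and again $h>0$ for small $t$.
\end{enumerate}
Thus (I2) holds for every pair, which gives our last result.

\begin{Thm} \label{thm:many}
For every $m\ge6$ there are $m$ interlocking triangles.
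\end{Thm}

Theorem~\ref{thm:main} follows from Theorems~\ref{thm:thicken} and~\ref{thm:many} with $m=n/2$. The parameters are chosen in the order in which the triangles are built: first $\delta$, then the values of $t$, and finally the thickness $\epsilon$.

Together with the earlier examples, this gives face-neighbourly polyhedra with $n$ faces for $n=4,7,8$ and for every even $n\ge12$. The construction produces faces in pairs and starts from six triangles, so it does not decide $n=10$ or any odd $n\ge9$.

\end{document}
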